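\documentclass[12pt]{article}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{note}[lemma]{Note}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\rme}{{\rm e}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\norm}{\Vert}
\newcommand{\sigl}{\sigma_{{\rm loc}}}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{SPECTRUM AND EIGENVECTORS OF A\\
RANDOM NON-SELF-ADJOINT OPERATOR:\\
A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Davies about a family of random
tridiagonal operators. Almost surely their eigenvalues are real and
their eigenvectors have dense span, yet the spectrum contains the
interior of an ellipse and the eigenvectors are not a basis. The last
two facts were originally obtained by separate arguments. We read both
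from one estimate on a damped sine wave, without using limit operators
or computing any eigenvector of the operator or of its adjoint.
\vskip 0.1in
AMS subject classifications: 47A10, 47B36, 47B80, 46B15.
\par
keywords: random tridiagonal operator, Schauder basis, pseudospectrum,
Anderson model.
\end{abstract}

\section{Introduction}

In \cite{Dav} Davies constructed random operators on $l^2(\Z)$ which
have a complete set of eigenvectors, but whose spectra cannot be
recovered from their eigenvalues. This result, stated there as Theorems
8 and 9, is the main theorem of that paper (we follow the numbering of
the arXiv version). The operators split into finite blocks, which
explains why the eigenvalues are real and the eigenvectors complete. The
substance of the theorem is that the spectrum contains the interior of
an ellipse, and that the eigenvectors are not a basis.

The original proof has two independent parts. For the spectrum it
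develops the notion of the limit class of an operator, and then solves
the eigenvalue problem for an auxiliary operator in that class. For the
basis property it diagonalizes certain Toeplitz blocks and their
adjoints, expresses the norms of the spectral projections through three
trigonometric sums, and lets the size of the block increase. Later work
\cite{PE,LR,CL} has taken the spectral theory of random tridiagonal
operators much further by means of limit operators and Fredholm theory,
but we know of no other proof of this theorem.

We replace both parts by the single estimate (\ref{key}). It says that a
block of size $s$ carries an approximate eigenvector, for a fixed
non-real $z$, whose error is exponentially small in $s$. Since the error
tends to zero, $z$ is in the spectrum. Since it still tends to zero
after multiplication by $s$, the eigenvectors are not a basis. Section 2
collects the elementary facts needed, and Section 3 contains the whole
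proof. Section 4, on which nothing else depends, treats the lower bounds
of \cite{Dav} for the non-self-adjoint Anderson model in the same
notation.

The ingredients have a history, and our contribution is to see that
they make the two calculations of \cite{Dav} unnecessary. We keep the
block decomposition and the probabilistic argument of that paper, and
our test vector is a truncation of the eigenvector of its auxiliary
operator. Exponentially accurate approximate eigenvectors of Toeplitz
matrices go back to Reichel and Trefethen \cite{RT}. The principle that
a basis of eigenvectors restricts the growth of the resolvent is due to
Davies \cite[Theorem 3]{Wild}; see \cite[Proposition 6]{KSTV} for
operators with compact resolvent and \cite[Note 3]{Dav} for matrices.
None of these results is assumed below.

\section{The Theoretical Context}

By a basis we mean a Schauder basis, possibly conditional. We use only
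one property of bases, which is Banach's classical consequence of the
uniform boundedness principle, \cite[Section 3.3]{Book},
\cite[Proposition 5]{KSTV}. If the unit vectors $\phi_j$ form a basis,
there is a constant $K$ such that
\begin{equation}
h=\sum_j a_j\phi_j \quad\mbox{implies}\quad
|a_j|\leq K\norm h\norm \ \mbox{ for all } j.\label{basis}
\end{equation}

For $t\geq 0$ let $E_t$ be the ellipse traced out by
\[
2\cos(p+it)=2\cosh t\,\cos p-2i\sinh t\,\sin p,\qquad p\in\R.
\]
Every complex number can be written as $2\cos\theta$, and it then lies
on $E_{|\im\theta|}$. Both half-axes of $E_t$ increase strictly with
$t$. Hence for $g>0$
\begin{equation}
2\cos\theta \mbox{ is inside, on or outside } E_g
\mbox{ according as } |\im\theta|<g,\ =g \mbox{ or } >g.\label{strip}
\end{equation}

Probability enters only through the following familiar lemma.

\begin{lemma}\label{words}
Let $\xi_n$, $n\in\Z$, be independent with common law $\mu$, and let
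$\mu(U_j)>0$ for $1\leq j\leq k$. Almost surely the set of $m$ such that
$\xi_{m+j}\in U_j$ for all $1\leq j\leq k$ is unbounded above and below.
\end{lemma}

\Proof As $m$ runs through the multiples of $k$, these events are
independent and have the same positive probability. So the probability
that they all fail beyond a given point, in either direction, is zero.

\section{Operators with Random Coefficients}

Let $F$ be a finite set consisting of $(0,0)$ and points $(x,y)$ with
$x>0$ and $y>0$, and let $\mu$ be a probability measure with support
$F$. We draw pairs $(x_n,y_n)$ independently from $\mu$ and define the
bounded operator $A$ on $l^2(\Z)$ by
\[
(Af)_n=x_{n-1}f_{n-1}+y_nf_{n+1}.
\]
There are countably many finite words in the alphabet $F$. By Lemma
\ref{words}, almost surely each of them occurs infinitely often in both
directions in the sequence $(x_n,y_n)$. We fix such a sequence.

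Cut $\Z$ between $n$ and $n+1$ whenever $(x_n,y_n)=(0,0)$. This writes
$A$ as an orthogonal direct sum of finite matrices, which we call its
blocks. For a block $C$, choose a positive diagonal matrix $D$ whose
entries satisfy $d_{n+1}/d_n=\sqrt{x_n/y_n}$. Then $D^{-1}CD$ is real
and symmetric, with off-diagonal entries $\sqrt{x_ny_n}$. Therefore $C$
has a basis of unit eigenvectors with real eigenvalues. We list the
vectors so obtained from all the blocks as $\phi_j$, in any order, and
their eigenvalues as $\lambda_j$. This is the set of eigenvectors
considered in \cite{Dav}.

\begin{theorem}[Davies]\label{main}
The following hold with probability one.

(i) $A$ is self-adjoint if and only if $x=y$ for all $(x,y)\in F$.

(ii) The eigenvalues of $A$ are real and form a countable set, and the
eigenvectors $\phi_j$ span a dense subspace of $l^2(\Z)$.

(iii) For every non-zero $(x,y)\in F$, $\Spec(A)$ contains the interior
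of the ellipse $\{x\rme^{ip}+y\rme^{-ip}:p\in\R\}$.

(iv) If $A$ is not self-adjoint, the $\phi_j$ are not a basis of
$l^2(\Z)$.
\end{theorem}

\Proof (i) Self-adjointness means that $x_n=y_n$ for all $n$, and every
point of $F$ occurs.

(ii) An eigenvector of $A$ is non-zero on some block, so its eigenvalue
is one of the $\lambda_j$. The span of the $\phi_j$ contains every
sequence of finite support.

(iii) If $x=y$ the interior is empty. Otherwise write the smaller and
larger of $x,y$ as $c\rme^{-g}$ and $c\rme^{g}$ with $c,g>0$, so that
the ellipse is $cE_g$. Let $z$ be a non-real point inside it. By
(\ref{strip}) we have $z=2c\cos\theta$ with $\delta=g-|\im\theta|>0$,
and $\sin\theta\neq 0$ because $z\neq\pm 2c$. The sequence
\[
u_r=\rme^{-gr}\sin r\theta,\qquad r\geq 0,
\]
satisfies $u_0=0$, $u_1\neq 0$, $|u_r|\leq\rme^{-\delta r}$ and, by the
addition formula,
\begin{equation}
c\rme^{-g}u_{r-1}+c\rme^{g}u_{r+1}=zu_r.\label{rec}
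\end{equation}

For each $s$, the word consisting of $s-1$ copies of $(x,y)$ between two
copies of $(0,0)$ produces a block of size $s$. Number its sites
$1,\ldots,s$, from the left if $x<y$ and from the right if $x>y$. Let
$f^{(s)}$ equal $u_1,\ldots,u_s$ on these sites and zero elsewhere. By
(\ref{rec}), $(A-z)f^{(s)}$ vanishes except at the site $s$, where it
equals $-c\rme^gu_{s+1}$. Thus
\begin{equation}
\norm f^{(s)}\norm\geq|u_1|>0,\qquad
\norm(A-z)f^{(s)}\norm\leq c\rme^{g}\rme^{-\delta s}.\label{key}
\end{equation}
Letting $s\to\infty$ gives $z\in\Spec(A)$. The real points inside the
ellipse follow because the spectrum is closed.

(iv) By (i) there is a point $(x,y)\in F$ with $x\neq y$. Take $z$ and
$f^{(s)}$ as above, and expand $f^{(s)}=\sum a_j\phi_j$ in the $s$
eigenvectors of its block. Then
$(A-z)f^{(s)}=\sum(\lambda_j-z)a_j\phi_j$, and
$|\lambda_j-z|\geq|\im z|$. If the $\phi_j$ were a basis, (\ref{basis})
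would give
\begin{equation}
\norm f^{(s)}\norm\leq\sum|a_j|\leq
\frac{sK}{|\im z|}\,\norm(A-z)f^{(s)}\norm.\label{upper}
\end{equation}
This contradicts (\ref{key}) for large $s$, and the proof is complete.

\begin{note}
For a single block, (\ref{upper}) holds with $K$ equal to the largest
norm of its spectral projections, which is the instability index of
\cite{Dav}. Taking $\theta=\pi/2+i(g-\delta)$, we see that for each
$\delta\in(0,g)$ the index of the block used above is at least a
positive constant times $\rme^{\delta s}/s$.
\end{note}

\begin{note}
When $x=y$ the ellipse collapses to the segment $[-2x,2x]$, and this too
lies in $\Spec(A)$. Indeed for $g=0$ and $\theta=k\pi/(s+1)$, where
$1\leq k\leq s$, we have $u_{s+1}=0$. So $2x\cos\theta$ is an
eigenvalue, and these numbers are dense in the segment.
\end{note}

\section{The Anderson Model}

We now turn to the Hatano-Nelson operator
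\[
(Hf)_n=\rme^{-g}f_{n-1}+\rme^gf_{n+1}+V_nf_n
\]
on $l^2(\Z)$. Here $g>0$ and the $V_n$ are independent, with a common
law whose support $M\subseteq\R$ is compact. Following \cite{Dav}, we
write $\lambda\in\sigl(H)$ if $\norm(H-\lambda)v^{(s)}\norm\to 0$ for
some unit vectors $v^{(s)}$ such that the probability distributions
$|v^{(s)}_n|^2$ on $\Z$ have bounded variances. Clearly
$\sigl(H)\subseteq\Spec(H)$.

The upper bounds on $\Spec(H)$ in \cite[Theorems 10 and 11]{Dav} come
directly from the numerical range and the Neumann series, and we have
nothing to add to them. The lower bounds, \cite[Theorems 12 and
16]{Dav}, are as follows. The comparison potentials in the proof are
those of \cite{Dav,PE}; we merely use (\ref{strip}) and a truncation in
place of residues and limit classes.

\begin{theorem}[Davies]
Almost surely the following hold for all $\alpha,\beta\in M$.

(i) $E_g+\alpha\subseteq\Spec(H)$.

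(ii) If $\lambda$ is inside $E_g+\alpha$ and outside $E_g+\beta$ then
$\lambda\in\sigl(H)$.
\end{theorem}

\Proof Apply Lemma \ref{words} to all finite lists of open intervals
which have rational endpoints and meet $M$. Almost surely, for every
$W:\Z\to M$ and $s\geq 1$ there is then an $m$ such that
$|V_{m+n}-W_n|<1/s$ for $|n|\leq s$. Suppose that $u_0=1$ and
\[
\rme^{-g}u_{n-1}+\rme^gu_{n+1}+W_nu_n=\lambda u_n,\qquad n\in\Z.
\]
Restricting $u$ to $[-s,s]$ and translating by $m$, we obtain a vector
$f^{(s)}$ with $\norm f^{(s)}\norm\geq 1$ and
\begin{equation}
\frac{\norm(H-\lambda)f^{(s)}\norm}{\norm f^{(s)}\norm}\leq\frac1s+
\rme^g\,\frac{|u_{-s-1}|+|u_{-s}|+|u_s|+|u_{s+1}|}{\norm f^{(s)}\norm}.
\label{cut}
\end{equation}

(i) Write $\lambda=\alpha+2\cos\eta$ with $\im\eta=g$, and take
$W_n=\alpha$ and $u_n=\rme^{-gn-in\eta}$. Since $|u_n|=1$, the right
side of (\ref{cut}) tends to zero.

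(ii) By (\ref{strip}) we may write
$\lambda=\alpha+2\cos\theta=\beta+2\cos\eta$ with
$|\im\theta|<g<\im\eta$. Take $W_n=\beta$ for $n\leq 0$ and $W_n=\alpha$
for $n\geq 1$. Put $u_n=\rme^{-gn}h_n$, where $h_n=\rme^{-in\eta}$ for
$n\leq 1$ and $h_{n+1}=2h_n\cos\theta-h_{n-1}$ for $n\geq 1$. For
$n\geq 0$ the sequence $h_n$ is a combination of $\rme^{\pm in\theta}$,
or of $\rme^{in\theta}$ and $n\rme^{in\theta}$ if $\sin\theta=0$. Hence
$u$ decays exponentially in both directions, and the right side of
(\ref{cut}) tends to zero. The variance associated with
$f^{(s)}/\norm f^{(s)}\norm$ is at most its second moment about $m$,
which is bounded by $\sum n^2|u_n|^2<\infty$.

\section{Conclusions}

The non-real spectrum of $A$ and the failure of the basis property have
the same cause. A block of size $s$ has only $s$ eigenvalues, all real,
so a basis of eigenvectors would allow its resolvent at a non-real point
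to grow at most linearly in $s$. The vector $\rme^{-gr}\sin r\theta$
shows that the growth is exponential at every non-real point inside the
ellipse, and this one fact gives both parts of Davies' theorem.

\end{document}
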